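\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mub}{\mu_{\operatorname{B}}}
\newcommand{\bbd}{{\mathbf D}}
\newcommand{\obbd}{\overline{\bbd}}
\newcommand{\bba}{{\mathbf A}}
\newcommand{\bbb}{{\mathbf B}}
\newcommand{\bbe}{{\mathbf E}}
\newcommand{\bbi}{{\mathbf I}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\hx}{\widehat{\bx}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\brv}{{\mathbf r}}
\newcommand{\bo}{{\mathbf 0}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\CC}{{\mathbb C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Block-Sparsity: Efficient Recovery from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eldar and B\"olcskei that block orthogonal matching pursuit and mixed $\ell_2/\ell_1$ optimization both recover block-sparse signals under an exact recovery condition, and that small block-coherence implies this condition. Both algorithms are handled by one inequality: refitting a coefficient vector on the correct blocks either leaves it unchanged or strictly lowers its $\ell_2/\ell_1$ norm. Block-coherence is used once, in a single block row of the normal equations. The proof needs no induced mixed matrix norms, no Neumann series, and no null space property.
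\end{abstract}

\section{Introduction}

We revisit the recovery of a vector with at most $k$ nonzero blocks of length $d$ from underdetermined linear measurements. Eldar and B\"olcskei \cite{EB} showed that block orthogonal matching pursuit (BOMP) and mixed $\ell_2/\ell_1$ optimization both succeed when the block-coherence $\mub$ obeys $kd<(\mub^{-1}+d)/2$. Their result has two parts. An exact recovery condition (ERC), which depends on the support, guarantees the success of both methods \cite[Theorem~2]{EB}, and the coherence bound implies the ERC \cite[Theorem~3]{EB}. Related guarantees for subspace-sparse signals were obtained in \cite{GZM}.

The complete proof appears in \cite{EKB} and follows Tropp's treatment \cite{Tropp} of the case $d=1$. It treats BOMP through bounds on induced mixed matrix norms, and the convex program through a separate strict-inequality lemma and a case distinction. For the coherence bound, it proves that the quantity in the ERC is a submultiplicative matrix norm and expands the inverse Gram matrix in a Neumann series. Shorter arguments are known that bypass the ERC. For greedy selection, one bounds the best correct correlation from below and the incorrect ones from above \cite{BE,WS}. For the convex program, one makes a third estimate, on the kernel, and applies the null space property, as in the fusion frame setting of \cite{BKR}. Textbook versions for $d=1$ are in \cite[Chapters~4 and~5]{FR}. These arguments give recovery under the coherence bound, but neither of the two statements about the ERC.

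The present paper proves both statements, with one inequality for the two algorithms and one estimate involving coherence. The simplification comes from two observations. First, a BOMP selection step is itself an $\ell_2/\ell_1$ minimization, with a single linear constraint, so the inequality that settles the convex program also settles BOMP. Second, the inverse Gram matrix never has to be estimated: one normal equation shows that every block of the matrix in the ERC has norm below $1/k$.

The ingredients are classical, and our contribution is the shorter route. Applying the pseudo-inverse to a competing representation, and the induction over greedy steps, are due to Tropp \cite{Tropp}; Lemma~\ref{lem:refit} is a block form of his inequality for basis pursuit. For $d=1$, the geometry of the ERC is discussed in \cite{DSB}, and the two algorithms are linked through dual points in \cite{RVY}. Viewing greedy selection as linear optimization over a norm ball is standard for Frank--Wolfe methods \cite{Jaggi}. Examining the row of the largest unknown is the usual argument for diagonally dominant systems \cite{Varah}. The proofs below assume no result from these works.

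\medskip\noindent{\bf Notation.}
Boldface letters stand for complex vectors and matrices. We write $\bba^H$, $\bba^\dagger$, $\R(\bba)$, and $\rho(\bba)$ for the conjugate transpose, pseudo-inverse, range, and spectral norm of $\bba$. The only property of the pseudo-inverse that we use is that $\bba\bba^\dagger$ is the orthogonal projector onto $\R(\bba)$.

\section{Block-Sparsity}

\noindent{\bf Block-sparsity.}
Let $N=Md$. Split $\bx\in\CC^N$ into consecutive blocks $\bx[1],\dots,\bx[M]$ of length $d$, and split the $L\times N$ dictionary $\bbd$, where $L<N$, into matching $L\times d$ blocks $\bbd[1],\dots,\bbd[M]$. The support of $\bx$ is the set of indices $i$ with $\bx[i]\neq\bo$. If it has at most $k$ elements, $\bx$ is block $k$-sparse. The $\ell_2/\ell_1$ norm is
\[
\|\bx\|_{2,1}=\sum_{i=1}^M\|\bx[i]\|_2 .
\]

\noindent{\bf Problem statement.}
We are given $\by=\bbd\bx_0$, where $\bx_0$ is block $k$-sparse with unknown support $S$, and we wish to find $\bx_0$. We leave aside the trivial case $\bx_0=\bo$. Let $\bbd_0$ collect the blocks $\bbd[i]$ with $i\in S$, and let $\obbd_0$ collect the others. We assume that the columns of $\bbd_0$ are linearly independent. This is implied by the standing assumption of \cite{EB} that the kernel of $\bbd$ contains no nonzero block $2k$-sparse vector.

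\medskip\noindent{\bf Block-coherence.}
As in \cite{EB}, we say that $\bbd$ has orthonormal blocks if $\bbd^H[i]\bbd[i]=\bbi$ for all $i$, and we set
\[
\mub=\frac1d\max_{i\neq j}\rho\big(\bbd^H[i]\bbd[j]\big).
\]

\section{Efficient Recovery Algorithms}

The first recovery method is the convex program \cite{EM}
\begin{equation}\label{eq:l1}
\min_{\bx}\ \|\bx\|_{2,1}\quad\text{subject to}\quad\bbd\bx=\by .
\end{equation}
The second is the greedy algorithm of \cite{EB}.

\subsection{Block OMP}

BOMP maintains an index set $\I$, initially empty, and a residual $\brv$, initially $\by$. While $\brv\neq\bo$, it performs the following step. It adds to $\I$ an index $j$ that maximizes $\|\bbd^H[j]\brv\|_2$, with ties broken arbitrarily. It then takes as its estimate a vector $\bx$ that minimizes $\|\by-\bbd\bx\|_2$ among vectors supported in $\I$, and sets $\brv=\by-\bbd\bx$. In particular, $\bbd^H[i]\brv=\bo$ for all $i\in\I$.

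\subsection{Recovery conditions}

Let $\bbb=\bbd_0^\dagger\obbd_0$. Label its $d\times d$ blocks $\bbb[i,j]$ by $i\in S$ and $j\notin S$, and define
\[
\rho_c(\bbb)=\max_{j\notin S}\sum_{i\in S}\rho(\bbb[i,j]).
\]
The next two statements are Theorems~2 and~3 of \cite{EB}. They are proved in Sections~\ref{sec:erc} and~\ref{sec:mu}.

\begin{theorem}\label{thm:erc}
Suppose that
\begin{equation}\label{eq:erc}
\rho_c(\bbd_0^\dagger\obbd_0)<1 .
\end{equation}
Then BOMP selects a new index of $S$ at each step and returns $\bx_0$ after at most $k$ steps. Moreover, $\bx_0$ is the unique solution of \eqref{eq:l1}.
\end{theorem}

\begin{theorem}\label{thm:mu}
Suppose that $\bbd$ has orthonormal blocks and that $kd<\frac12(\mub^{-1}+d)$, that is,
\begin{equation}\label{eq:mu}
(2k-1)\,d\mub<1 .
\end{equation}
Then \eqref{eq:erc} holds.
\end{theorem}

Since \eqref{eq:mu} does not involve $S$, it guarantees that both methods recover every block $k$-sparse vector.

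\section{Proof of Theorem \ref{thm:erc}}\label{sec:erc}

The matrix $\bbd_0\bbb=\bbd_0\bbd_0^\dagger\obbd_0$ is the orthogonal projection of $\obbd_0$ onto $\R(\bbd_0)$. Hence, for each $j\notin S$,
\begin{equation}\label{eq:normal}
\text{the columns of}\quad \bbd[j]-\sum_{\ell\in S}\bbd[\ell]\bbb[\ell,j]\quad\text{are orthogonal to }\R(\bbd_0).
\end{equation}
Define the \emph{refit} of $\bx\in\CC^N$ to be the unique vector $\hx$ supported in $S$ for which $\bbd\bx-\bbd\hx$ is orthogonal to $\R(\bbd_0)$. By \eqref{eq:normal}, its blocks are
\begin{equation}\label{eq:refit}
\hx[i]=\bx[i]+\sum_{j\notin S}\bbb[i,j]\,\bx[j],\qquad i\in S.
\end{equation}

\begin{lemma}\label{lem:refit}
Under \eqref{eq:erc}, every $\bx\in\CC^N$ satisfies either $\hx=\bx$ or $\|\hx\|_{2,1}<\|\bx\|_{2,1}$.
\end{lemma}

\begin{proof}
If $\bx$ is supported in $S$, then $\hx=\bx$. Otherwise $\bx[j]\neq\bo$ for some $j\notin S$, and \eqref{eq:refit} and \eqref{eq:erc} give
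\[
\|\hx\|_{2,1}\le\sum_{i\in S}\|\bx[i]\|_2+\sum_{j\notin S}\Big(\sum_{i\in S}\rho(\bbb[i,j])\Big)\|\bx[j]\|_2<\|\bx\|_{2,1}.\qedhere
\]
\end{proof}

\subsection{Block OMP}

Suppose that $\I\subseteq S$, as is true initially, and that $\brv\neq\bo$. Then $\brv\in\R(\bbd_0)$, so $m=\max_i\|\bbd^H[i]\brv\|_2$ is positive. The selected index $j$ attains this maximum and is therefore not in $\I$. Let $\bx$ be the vector whose only nonzero block is $\bx[j]=\bbd^H[j]\brv$. By the definition of the refit and the Cauchy--Schwarz inequality in each block,
\[
m\|\bx\|_{2,1}=m^2=\brv^H\bbd\bx=\brv^H\bbd\hx\le m\|\hx\|_{2,1}.
\]
Lemma~\ref{lem:refit} forces $\bx=\hx$, so $j\in S$.

Each step thus adds a new element of $S$ to $\I$, and the residual vanishes after at most $|S|\le k$ steps. The final estimate is supported in $S$ and represents $\by$. It equals $\bx_0$ because the columns of $\bbd_0$ are independent.

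\subsection{$\ell_2/\ell_1$ Optimization}

If $\bbd\bx=\by=\bbd\bx_0$, then $\hx=\bx_0$ by definition. Lemma~\ref{lem:refit} now says that either $\bx=\bx_0$ or $\|\bx_0\|_{2,1}<\|\bx\|_{2,1}$. \qed

\section{Proof of Theorem \ref{thm:mu}}\label{sec:mu}

Fix $j\notin S$, and choose $i\in S$ for which $\beta=\rho(\bbb[i,j])$ is largest. Multiplying the matrix in \eqref{eq:normal} on the left by $\bbd^H[i]$ gives zero, that is,
\begin{equation}\label{eq:row}
\bbb[i,j]=\bbd^H[i]\bbd[j]-\sum_{\ell\in S\setminus\{i\}}\bbd^H[i]\bbd[\ell]\,\bbb[\ell,j].
\end{equation}
If $k\beta\ge1$, taking norms and using \eqref{eq:mu} yields the contradiction
\begin{equation}\label{eq:beta}
\beta\le d\mub\big(1+(k-1)\beta\big)\le(2k-1)\,d\mub\,\beta<\beta .
\end{equation}
Therefore $\sum_{\ell\in S}\rho(\bbb[\ell,j])\le k\beta<1$ for every $j\notin S$, which is \eqref{eq:erc}. \qed

\medskip\noindent{\bf Remarks.}
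The same computation has two further consequences, neither of which is needed above.

First, under the hypotheses of Theorem~\ref{thm:mu}, the columns of $\bbd_0$ are automatically independent. If $\sum_{\ell\in S}\bbd[\ell]\bc[\ell]=\bo$ and $\bc[i]$ is a block of largest norm, then multiplying by $\bbd^H[i]$ gives $\|\bc[i]\|_2\le(k-1)d\mub\|\bc[i]\|_2$, so $\bc=\bo$.

Second, it covers the extension to non-orthonormal blocks in \cite[Theorem~3]{EKB}. There the columns have unit norm, and distinct columns of one block have inner product at most $\nu$ in modulus. Thus $\bbd^H[i]\bbd[i]=\bbi+\bbe$, where $\bbe$ is Hermitian and $\rho(\bbe)\le(d-1)\nu$ by Gershgorin's theorem. The right side of \eqref{eq:row} gains the term $-\bbe\,\bbb[i,j]$, of norm at most $(d-1)\nu\beta$. The contradiction in \eqref{eq:beta} persists when $(2k-1)d\mub+(d-1)\nu<1$, which is the condition in \cite{EKB}. Theorem~\ref{thm:erc} applies unchanged, since its proof does not use orthonormality.

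\end{document}
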